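\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newenvironment{txteq}
 {\begin{equation}\begin{minipage}[c]{0.85\textwidth}\em}
 {\end{minipage}\end{equation}\ignorespacesafterend}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\all}{\mathsf{all}}

\title{Canonical tree-decompositions of finite graphs:\\ a short proof by smallest sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Carmesin, Diestel, Hamann and Hundertmark that the $k$-blocks and the tangles of order~$k$ in a finite graph can be distinguished efficiently by a canonical tree-decomposition. Between every two of them take the separations of least order, and keep those whose smaller side is smallest. The separations kept are nested. The one lemma behind this fact also lets us show that each of the original algorithms, the $k$-strategies, yields such a decomposition.
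\end{abstract}

\section{Introduction}

A \emph{$k$-profile} of a graph selects one side of each separation of order~$<k$, subject to two axioms which make these choices point to a common place. The main examples come from $k$-blocks and from tangles of order~$k$. A tree-decomposition distinguishes two $k$-profiles \emph{efficiently} if it induces a separation on which they disagree and whose order is least possible for this.

Robertson and Seymour~\cite{GMX} proved that one tree-decomposition can do this for all pairs of tangles at once. Their construction depends on an enumeration of the graph, so it is not \emph{canonical}: it need not commute with isomorphisms. Canonical decompositions were found for $k$-blocks in~\cite{confing}, and for arbitrary sets of $k$-profiles by Carmesin, Diestel, Hamann and Hundertmark \cite[Theorems 4.4 and~4.5]{CDHH}. Their theorem says that such a decomposition exists, and moreover that every algorithm in a certain family, the \emph{$k$-strategies}, finds one.

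The existence statement has since been generalized and reproved. The constructions of Diestel, Hundertmark and Lemanczyk~\cite{profiles} and of Elbracht, Kneip and Teegen~\cite{splinter} are inductive, like the original one. Carmesin's short proof for tangles~\cite{short} does not give canonicity, and the recent approach of von Bergen and Diestel~\cite{TST} needs an injective order function. The simplest canonical proof we know of, and the closest to ours, is that of Carmesin and Kurkofka~\cite{entanglements}. From each set of candidate separations they keep those that cross the fewest other candidates. To see that the result is nested, they study how a third separation can cross the corners of two given ones, deduce an inequality for crossing numbers, and distinguish cases by the number and position of the corners of small order.

We show that it is enough to count vertices:
\begin{quote}\em
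For every two profiles, consider the separations of least order that distinguish them, and keep those whose smaller side has the fewest vertices. No two of the separations kept will cross.
\end{quote}
The proof consists of Lemma~\ref{lem:main} and a chain of four inequalities. It uses no induction and no crossing numbers, and it never looks beyond two separations and their corners. It is given in Section~\ref{sec:main}. In Section~\ref{sec:strat} we apply the same lemma twice more to obtain the assertion about all $k$-strategies, without the theory of feasible tasks developed for this in~\cite{CDHH}. The only result we quote is the standard translation of nested separations into a tree-decomposition.

Several ingredients have predecessors. Refining the order of separations by a tie-breaker goes back to~\cite{GMX}, where the tie-breaker has to break all ties. Assertion~\eqref{eq:side} below is a form of the entanglement axiom of~\cite{entanglements}, and Lemma~\ref{lem:main} replaces the case analysis there. Uncrossing a smallest side is familiar from the atoms of Watkins~\cite{Watkins} and Mader~\cite{Mader}. Minimum separations with an inclusion-minimal side are used for Gomory--Hu trees, and for tangles by Grohe and Schweitzer~\cite{GS}. They are known to be nested once a root has been chosen to say which side is to be minimized. What appears to be new is that comparing the sizes of the two sides makes the root unnecessary.

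Throughout, $G$ is a finite graph on a vertex set~$V$, and $k$ is a positive integer. For basic terminology, including tree-decompositions, see~\cite{book}.

\section{Separations and profiles}\label{sec:def}

A \emph{separation} of $G$ is a pair $r=(A,B)$ of subsets of~$V$, its \emph{sides}, such that $G[A]\cup G[B]=G$. It is \emph{proper} if neither side is~$V$. Its \emph{inverse} is $r^*:=(B,A)$, and $r$ and $r^*$ are its two \emph{orientations}. Its \emph{order} is
\begin{equation}\label{eq:order}
|r|:=|A\cap B|=|A|+|B|-|V|.
\end{equation}
We write $S_k$ for the set of separations of order~$<k$. A set of separations is \emph{symmetric} if it is closed under taking inverses.

Given separations $r=(A,B)$ and $s=(C,D)$, write $r\le s$ if $A\subseteq C$ and $B\supseteq D$. This is a partial ordering, and $r\le s$ is equivalent to $s^*\le r^*$. The greatest lower bound of $r$ and $s$ is the separation
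$$r\wedge s:=(A\cap C,\,B\cup D).$$
The separations $r\wedge s$, $r\wedge s^*$, $r^*\wedge s$ and $r^*\wedge s^*$ are the \emph{corners} of $r$ and~$s$. By~\eqref{eq:order},
\begin{equation}\label{eq:mod}
|r\wedge s|+|r^*\wedge s^*|=|r|+|s|.
\end{equation}
We call $r$ and $s$ \emph{nested} if some orientation of $r$ is $\le$ some orientation of~$s$; otherwise they \emph{cross}. A set $N$ of separations is \emph{nested} if no two of its elements cross, and $s$ is \emph{nested with~$N$} if it crosses no element of~$N$.

A \emph{$k$-profile} is a set $P\subseteq S_k$ that contains exactly one orientation of every separation in~$S_k$ and satisfies
\begin{align}
s\in P\ \text{ and }\ r\le s\quad&\Longrightarrow\quad r^*\notin P,\tag{C}\\
r,s\in P\quad&\Longrightarrow\quad r^*\wedge s^*\notin P.\tag{P}
\end{align}

A \emph{$k$-block} is a maximal set $b$ of at least $k$ vertices that is contained in a side of every separation in~$S_k$. The set $\{(A,B)\in S_k : b\subseteq B\}$ is then a $k$-profile, since a violation of (C) or~(P) would place $b$ in both sides of a separation in~$S_k$. Distinct $k$-blocks have distinct profiles, by their maximality, and we identify a $k$-block with its profile. A \emph{tangle of order~$k$} consists of one orientation of every separation in~$S_k$, chosen so that $G[A_1]\cup G[A_2]\cup G[A_3]\ne G$ for any three of its elements $(A_i,B_i)$, not necessarily distinct. It is also a $k$-profile, since a violation of (C) or~(P) would provide such a cover of~$G$.

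A separation \emph{distinguishes} two $k$-profiles $P,P'$ if they contain different orientations of it. If $P\ne P'$ there is such a separation. We denote the least order of one by $\kappa(P,P')$, and say that those of this order distinguish $P$ and~$P'$ \emph{efficiently}. Separations that distinguish two $k$-profiles have order~$<k$. They are also proper: as $(B,V)\le(V,B)$, no $k$-profile contains $(V,B)$, by~(C).

From now on, let $\cP$ be any set of $k$-profiles of~$G$. A separation is \emph{essential} if it distinguishes two profiles in~$\cP$ efficiently. A set of separations \emph{distinguishes $\cP$ efficiently} if every two distinct profiles in~$\cP$ are distinguished efficiently by one of its elements.

Every edge $e$ of the tree $T$ of a tree-decomposition \emph{induces} a separation and its inverse, whose sides are the unions of the parts in the two components of $T-e$. The \emph{adhesion} of the decomposition is the largest order of these separations, and the decomposition distinguishes whatever they distinguish. An object constructed from $G$ and~$\cP$ is \emph{canonical} if every isomorphism $\varphi\colon G\to G'$ takes it to the object constructed from $G'$ and~$\varphi(\cP)$.

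\begin{thm}[{\cite[Sections 3--4, Theorem 4.8]{confing}}]\label{thm:tree}
With every nested symmetric set $N$ of proper separations of~$G$ one can associate, in a way that commutes with isomorphisms, a tree-decomposition of~$G$ that induces precisely the separations in~$N$.
\end{thm}

So our problem is to find a canonical nested set of separations.%
\footnote{The construction behind Theorem~\ref{thm:tree} involves no choices. The nodes are the classes of the equivalence relation on~$N$ in which distinct $r,s$ are related if $r^*<s$ with no element of $N$ in between. The class of $s$ is adjacent to that of~$s^*$, and the part at a node is the intersection of the first sides of its elements. If $N=\emptyset$, the only part is~$V$.}

\section{Tie-breakers and smallest sides}\label{sec:main}

By a \emph{tie-breaker} we mean any real function $g$ on the separations of~$G$ such that $g(s)=g(s^*)$ for all~$s$. It may leave ties unbroken. Given~$g$, the \emph{weight} of a separation $s$ is the pair
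$$w(s):=\big(|s|,\,g(s)\big),$$
and we compare weights lexicographically. Call a separation \emph{$g$-optimal} if, for some two profiles in~$\cP$, it has least weight among the separations that distinguish them. Such a separation is essential, and its inverse is again $g$-optimal.

\begin{lem}\label{lem:main}
For every tie-breaker~$g$, any two $g$-optimal separations have orientations $r$ and~$s$ such that
\begin{align*}
|r\wedge s|&=|r|, & g(r\wedge s)&\ge g(r),\\
|r^*\wedge s^*|&=|s|, & g(r^*\wedge s^*)&\ge g(s).
\end{align*}
\end{lem}

\begin{proof}
We first show that all $g$-optimal separations $r,s$ satisfy
\begin{equation}\label{eq:side}
w(r\wedge s)\ge w(r)\quad\text{or}\quad w(r\wedge s^*)\ge w(r).
\end{equation}
Let $r$ be optimal for the profiles $P\ni r^*$ and $P'\ni r$. By the symmetry of~\eqref{eq:side} we may assume that $s^*\in P$. If $|r\wedge s|\ge k$ we are done, as $|r|<k$. Otherwise $r\wedge s$ lies in~$P'$ by~(C), but not in~$P$ by~(P). So it distinguishes $P$ and~$P'$, and hence has weight at least~$w(r)$.

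Now let $r,s$ be the given separations. As the assertion is unchanged when we replace $(r,s)$ with $(s^*,r^*)$, we may assume that $w(r)\le w(s)$. By~\eqref{eq:side} for the pair $(s^*,r)$, we can orient $r$ so that the second of the inequalities
\begin{equation}\label{eq:opp}
w(r\wedge s)\ge w(r),\qquad w(r^*\wedge s^*)\ge w(s)
\end{equation}
holds. If the first fails, then $w(r\wedge s)<w(r)\le w(s)$. In that case \eqref{eq:side} for $(r,s)$ and for $(s,r)$ yields $w(r\wedge s^*)\ge w(r)$ and $w(r^*\wedge s)\ge w(s)$, and we invert~$s$. Either way we obtain both inequalities in~\eqref{eq:opp}. By~\eqref{eq:mod} they hold with equality in the first coordinate, so they are inequalities for~$g$.
\end{proof}

Let us apply this to the tie-breaker
$$m(A,B):=\min\{|A|,|B|\}.$$

\begin{thm}\label{thm:main}
For every set $\cP$ of $k$-profiles of~$G$, the $m$-optimal separations form a canonical nested symmetric set of essential separations that distinguishes $\cP$ efficiently.
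\end{thm}

\begin{proof}
Everything but nestedness is immediate from the definition. Given two $m$-optimal separations, orient them as $r=(A,B)$ and $s=(C,D)$ according to Lemma~\ref{lem:main}. Then
$$|A\cap C|\ge\min\{|A|,|B|\}\qquad\text{and}\qquad |B\cap D|\ge\min\{|C|,|D|\}.$$
If $|A\cap C|\ge|A|$, then $A\cap C=A$. As $|r\wedge s|=|r|$, this implies $B\cup D=B$ by~\eqref{eq:order}, so $r\le s$. In the same way, $|B\cap D|\ge|D|$ implies $s^*\le r^*$. In the remaining case,
$$|B|\le|A\cap C|\le|C|\le|B\cap D|\le|B|.$$
Equality holds throughout, so $C\subseteq A$ and $B\subseteq D$. Thus $s\le r$.
\end{proof}

Essential separations are proper and have order~$<k$. So Theorem~\ref{thm:tree} turns the set from Theorem~\ref{thm:main} into a tree-decomposition. With $\cP$ the set of all $k$-profiles, this proves the existence theorem:

\begin{cor}\label{cor:main}
Every finite graph has a canonical tree-decomposition of adhesion~$<k$ that efficiently distinguishes all its $k$-profiles, and hence all its $k$-blocks and tangles of order~$k$.\qed
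\end{cor}

\begin{ex}
Let $G$ consist of $n\ge4$ complete graphs $X_1,\dots,X_n$, each with at least two vertices, that share one vertex and are otherwise disjoint. Let $\cP$ consist of the $n$ corresponding $2$-blocks. Every partition of $\{X_1,\dots,X_n\}$ into two non-empty sets defines an essential separation, and many of these cross. For the pair $X_i,X_j$ our rule keeps the separation that splits off just the smaller of the two. If $|X_i|=|X_j|$, it splits off each of them.
\end{ex}

We remark that the profile axioms entered the proof of nestedness only through~\eqref{eq:side}, and that this also holds for distinguishable tangles $P,P'$ of arbitrary orders and any $s=(C,D)$. Indeed, suppose both corners in~\eqref{eq:side} are lighter than $r=(A,B)$. Then both tangles orient them. They lie in~$P'$ by~(C), and hence in~$P$ by the optimality of~$r$. But $r^*\in P$, and $G[A\cap C]\cup G[A\cap D]\cup G[B]=G$. So the same rule gives one canonical tree-decomposition for the distinguishable tangles of all orders, as in \cite{profiles,entanglements}.

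\section{Strategies and their tree-decompositions}\label{sec:strat}

It remains to show that the algorithms of~\cite{CDHH} succeed too. They enlarge a symmetric set $N\subseteq S_k$ step by step, using separations of order $\ell=0,\dots,k-1$ in turn. Given~$N$, partition $\cP$ into \emph{classes} by putting $P$ and~$P'$ together if $P\cap N=P'\cap N$. Given also~$\ell$, define for every class~$\cQ$ the symmetric set
$$R_\cQ:=\{\,s : |s|=\ell,\ s\text{ is nested with $N$ and distinguishes two profiles in }\cQ\,\}.$$
A separation $r\in R_\cQ$ is \emph{extremal} if every element of $R_\cQ$ has an orientation~$\le r$. It is \emph{locally maximal} if, for some $P\in\cQ$, the maximal elements of $P\cap R_\cQ$ are nested and $r$ is one of them. There are three \emph{rules} for selecting a subset of~$R_\cQ$:
\begin{itemize}\itemsep=0pt
\item $\ext(\cQ)$ consists of the extremal separations and their inverses;
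\item $\loc(\cQ)$ consists of the locally maximal separations and their inverses;
\item $\all(\cQ)$ consists of the elements of $R_\cQ$ that are nested with~$R_\cQ$.
\end{itemize}

A \emph{$k$-strategy} $\Sigma=(\sigma_1,\dots,\sigma_k)$ specifies a rule $\sigma_{\ell+1}(i)$ for all integers $0\le\ell<k$ and $i\ge0$. It is run as follows. Start with $N=\emptyset$ and go through \emph{phases} $\ell=0,\dots,k-1$, each consisting of \emph{rounds} $i=0,1,\dots$. In round~$i$ of phase~$\ell$, apply the rule $\sigma_{\ell+1}(i)$ to all current classes simultaneously, and add the selected separations to~$N$. A phase ends as soon as all the sets $R_\cQ$ are empty. The final set $N$ is $N_\Sigma(G,\cP)$. (In~\cite{CDHH} this procedure is written as a recursion; we compare the two descriptions after Theorem~\ref{thm:strat}.)

We shall see that the following holds throughout phase~$\ell$:
\begin{txteq}\label{eq:inv}
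$N$ is a nested symmetric set of essential separations of order at most~$\ell$ that efficiently distinguishes all distinct $P,P'\in\cP$ with $\kappa(P,P')<\ell$.
\end{txteq}
The four lemmas we need have counterparts in~\cite{CDHH}. The first is from~\cite{confing}, and for the second see also~\cite{short}. The two substantial ones, Lemmas \ref{lem:extend} and~\ref{lem:rules}, now come from Lemma~\ref{lem:main} by a change of tie-breaker.

\begin{lem}\label{lem:corner}
A separation $t$ that is nested with two crossing separations $r,s$ is nested with their corners.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $r\wedge s$. Orient $t$ so that $t\le r$ or $t\le r^*$. As $r$ and $s$ cross, no orientation of $s$ is~$\le t$. Hence $t\le s$ or $t\le s^*$. If $t\le r$ and $t\le s$, then $t\le r\wedge s$. Otherwise $r\le t^*$ or $s\le t^*$, and so $r\wedge s\le t^*$.
\end{proof}

\begin{lem}\label{lem:extend}
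Let $N$ be a nested set of essential separations. Then every two distinct profiles in~$\cP$ are distinguished efficiently by a separation nested with~$N$.
\end{lem}

\begin{proof}
Let $g(t)$ be the number of elements of~$N$ that cross~$t$. The elements of $N$ are $g$-optimal, since they are essential and $g$ vanishes on them. Let $s$ be $g$-optimal for the two given profiles, and suppose that it crosses some $r\in N$. Every corner of $r$ and~$s$ is nested with~$r$ and, by Lemma~\ref{lem:corner}, with every element of $N$ that is nested with~$s$. So $g$ is less than $g(s)$ on all four corners, contrary to Lemma~\ref{lem:main}.
\end{proof}

\begin{lem}\label{lem:rules}
If \eqref{eq:inv} holds and $R_\cQ\ne\emptyset$, then $\emptyset\ne\ext(\cQ)\subseteq\loc(\cQ)\subseteq\all(\cQ)$.
\end{lem}

\begin{proof}
Let $g(t):=1$ if $t$ distinguishes two profiles in~$\cQ$, and $g(t):=0$ otherwise. By~\eqref{eq:inv}, no separation of order~$<\ell$ distinguishes two profiles in~$\cQ$, so all the elements of $R:=R_\cQ$ are $g$-optimal. If $r,s\in R$ cross and are oriented as in Lemma~\ref{lem:main}, then $r\wedge s<r$ and $r^*\wedge s^*<r^*$, and both these corners lie in~$R$ by Lemmas \ref{lem:main} and~\ref{lem:corner}. So neither $r$ nor $r^*$ is minimal in~$R$, and hence neither is maximal. A maximal element of~$R$ is therefore comparable with an orientation of every element of~$R$, and is thus extremal.

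Next, let $r$ be extremal, and pick $P\in\cQ$ with $r\in P$. For every $s\in P\cap R$ we have $s^*\not\le r$ by~(C), and hence $s\le r$. So $r$ is the only maximal element of $P\cap R$, which makes it locally maximal.

Finally, let $r$ be locally maximal, witnessed by~$P$, and let $s\in R$ be oriented so that $s\in P$. Choose $t\ge s$ maximal in $P\cap R$. Then $t$ is nested with~$r$. Now $t^*\le r$ is excluded by~(C), and $t^*\le r^*$ implies $t=r$ by the maximality of~$r$. So $t\le r$ or $t\le r^*$, and the same follows for~$s$.
\end{proof}

\begin{lem}\label{lem:classes}
If $\cQ$ and $\cQ'$ are distinct classes, then every $s\in R_\cQ$ is nested with $R_{\cQ'}$ and distinguishes no two profiles in~$\cQ'$.
\end{lem}

\begin{proof}
Pick $t\in N$ so that the profiles in~$\cQ$ contain $t$ and those in~$\cQ'$ contain~$t^*$. No orientation of $s$ is~$\le t$, since by~(C) it would lie in every profile in~$\cQ$. So we can orient $s$ with $s\le t^*$, and then $s$ lies in every profile in~$\cQ'$. Likewise every element of $R_{\cQ'}$ has an orientation $r\le t$, and then $s\le t^*\le r^*$.
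\end{proof}

\begin{thm}\label{thm:strat}
For every $k$-strategy $\Sigma$ and every set $\cP$ of $k$-profiles of~$G$, the procedure terminates, and $N_\Sigma(G,\cP)$ is a canonical nested symmetric set of essential separations of order~$<k$ that distinguishes $\cP$ efficiently.
\end{thm}

\begin{proof}
Clearly \eqref{eq:inv} holds at the start. Suppose it holds before some round of phase~$\ell$. The separations added in this round form a symmetric set, are nested with~$N$, and are essential by~\eqref{eq:inv}. They are nested with each other, by Lemma~\ref{lem:rules} if they are selected for the same class and by Lemma~\ref{lem:classes} otherwise. So the round preserves~\eqref{eq:inv}. By Lemma~\ref{lem:rules} it splits at least one class. As $\cP$ is finite, the phase ends.

At that time all the $R_\cQ$ are empty. By Lemma~\ref{lem:extend}, profiles $P,P'\in\cP$ with $\kappa(P,P')=\ell$ must then lie in different classes. So some element of $N$ distinguishes them, and efficiently so since its order is at most~$\ell$. Hence \eqref{eq:inv} holds for~$\ell+1$. After the last phase, $N$ thus distinguishes $\cP$ efficiently. It is canonical because every round is defined in terms of $G$, $\cP$ and $\Sigma$ alone.
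\end{proof}

Let us check that $N_\Sigma(G,\cP)$ is the set defined in~\cite{CDHH}. The recursion there passes to one subtask for each orientation $O$ of the separations just chosen that satisfies~(C). This subtask consists of the profiles containing~$O$, and of the available separations $s$ for which both $O\cup\{s\}$ and $O\cup\{s^*\}$ satisfy~(C). These include all the available separations that distinguish two of its profiles, and a $k$-strategy discards all others before it applies a rule. At the start of a phase, the subtasks that contain a profile thus become our pairs $(R_\cQ,\cQ)$. Within a phase the recursion treats each class on its own, ignoring what is selected for the others. This leads to the same pairs in the next round: by Lemmas \ref{lem:rules} and~\ref{lem:classes}, nothing selected for another class splits~$\cQ$, and nothing selected at all crosses an element of~$R_\cQ$. Finally, \cite{CDHH} restricts the profiles in phase~$\ell$ to~$S_{\ell+1}$, which has no effect since that phase inspects no other separations.

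Theorem~\ref{thm:strat} is therefore Theorem~4.4 of~\cite{CDHH}. Taking for $\cP$ the set of all $k$-profiles, or just the $k$-blocks and tangles of order~$k$, and applying Theorem~\ref{thm:tree}, we obtain their Theorem~4.5:

\begin{thm}\label{thm:final}
For every finite graph~$G$, each $k$-strategy yields a canonical tree-decomposition of adhesion~$<k$ that efficiently distinguishes the $k$-blocks and the tangles of order~$k$ in~$G$.\qed
\end{thm}

The strategies are useful when one wants to influence the shape of the parts. If any canonical decomposition will do, the proof is complete with Corollary~\ref{cor:main}.

\end{document}
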